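# Head reduction is invariant because substitution skips closed subterms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Dal Lago proved that the number of head β-steps is polynomially related to Turing machine time. We give a short, self-contained proof. Head reduction is performed by ordinary substitution, without copying closed subterms. The analysis rests on one inequality: substituting closed terms never enlarges the open part of a term. We also give short proofs of the accompanying equality test and of the converse simulation. One further argument extends the result to leftmost-outermost reduction.

## 1. The theorem and previous work

A *head step* is

$$\lambda\vec x.\,(\lambda y.b)\,a\,a_1\cdots a_m\ \to_h\ \lambda\vec x.\,b\{y:=a\}\,a_1\cdots a_m .$$

A term with no head step is a *head normal form*. The paper [1] uses a slightly more liberal relation. Section 6 shows that it gives the same step counts and results.

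A head normal form can be exponentially larger than both the input and the number of steps, so it must be output with sharing. As in [1], *shared terms* are given by

$$u::=x\mid \lambda x.u\mid u\,u\mid u[x/u],$$

where $u[x/v]$ binds $x$ in $u$. The *unfolding* $u{\downarrow}$ is the λ-term defined by $(u[x/v]){\downarrow}=u{\downarrow}\{x:=v{\downarrow}\}$ and by commuting with the other constructors. We write $|u|$ for the length of $u$, and $\lceil w\rceil$ for the Scott encoding of a word $w$, recalled in Section 5.

**Theorem 1 (Accattoli and Dal Lago [1]).**

**(a)** There is a Turing machine that, given a λ-term $t$, possibly with free variables, halts exactly when the head reduction of $t$ terminates. If $t$ reaches the head normal form $r$ in $n$ steps, the machine outputs a shared term $u$ with $u{\downarrow}=_\alpha r$, in time polynomial in $|t|$ and $n$.

**(b)** For arbitrary shared terms $u,v$, whether $u{\downarrow}=_\alpha v{\downarrow}$ is decidable in time polynomial in $|u|+|v|$.

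**(c)** If a Turing machine computes $f:\Delta^*\to\Delta^*$ in time $g$, there is a λ-term $U$ such that, for every $w$, the term $U\lceil w\rceil$ head-reduces to $\lceil f(w)\rceil$ in $O(g(|w|)+|w|+1)$ steps.

### Previous proofs

Invariance for weak reduction was known earlier [8, 11, 16]. The proof of (a) in [1] simulates head reduction in the linear substitution calculus.

The simplest later route I know uses the Milner abstract machine of Accattoli, Barenbaum and Mazza [3]. Its analysis is presented in [5], and its extension to head reduction in [4]. That route needs four ingredients:

1. a decoding of states with pending substitutions, and a proof that transitions respect it;
2. an invariant on names, maintained by renaming every copied term;
3. a subterm invariant, which bounds the size of what is copied;
4. a bound on the chains of environment look-ups between β-steps.

Part (b) has faster algorithms, due to Grabmayer and Rochel [13] and to Condoluci, Accattoli and Sacerdoti Coen [9]. The latter runs in linear time. Part (c) was reworked in [10]. Invariance for leftmost-outermost reduction was proved in [2] using *useful sharing*, and later with abstract machines [6, 7].

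The work closest to ours is Grabmayer's [12]. He observes that the scope of each contracted abstraction traces back to the initial term. He proves linear depth growth for first-order systems obtained by lambda-lifting, and sketches both the transfer to λ-terms and a graph implementation. Van Oostrom [15] also takes a route through supercombinators and graph rewriting.

### What is new

The contribution is the proof, chiefly that of (a).

- **Part (a).** No substitution is ever pending, and copies are never renamed. Ingredients 1, 2 and 4 therefore disappear, and ingredient 3 becomes the inequality of Lemma 2. There is no intermediate calculus and no lambda-lifting. The algorithm runs one round per β-step and one round to stop.
- **Part (b).** The definition of α-equivalence is tested directly by graph reachability. This is a variant of the binder check of [9]. It gives up linear time and needs no theory of sharing equivalences or constraint sets.
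- **Part (c).** One term scheme handles input, transitions and output. The fixed-point combinator, continuations and string-conversion lemmas of [1, 10] are not needed.

The programming techniques are old. Sharing subterms during substitution goes back to Wadsworth [17]. Replacing binders by constants and skipping closed subterms is standard in proof assistants such as Lean [14].

No cited result is used below. I do not optimize the polynomials, and I do not need or reprove the auxiliary results of [1] on linear head reduction.

## 2. Substitution is cheap

Fix the input $t$ and put $N=|t|$. Rename so that no name is both free and bound in $t$. In Sections 2, 3 and 7, we call the names bound in $t$ *variables* and all other names *constants*. A term is *closed* if it has no free variable, and *open* otherwise. Closed terms may contain constants, so $t$ itself is closed.

**Storage.** Terms are kept in an append-only table. An *entry* is a variable, an abstraction $\lambda x.p$ over a variable $x$, or an application $p\,q$. Here $p,q$ are *references*, meaning constants or indices of earlier entries. Each reference denotes a term, and we use the same letter for both.

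Initially the table holds the syntax tree of $t$, in at most $N$ entries. There are at most $N$ variables. One pass through the table computes the free variables of every entry, and so tells us which entries are closed.

**Substitution.** Let $\sigma$ map some variables to closed stored terms. Stored terms bind only variables, so no capture can occur. We compute $b\sigma$ by the first applicable rule:

$$
\begin{aligned}
b\sigma&=b &&\text{if $b$ is closed, or is a variable outside }\operatorname{dom}\sigma,\\
x\sigma&=\sigma(x),\\
(b_1b_2)\sigma&=(b_1\sigma)(b_2\sigma),\\
(\lambda x.b_1)\sigma&=\lambda x.\,b_1\sigma' &&\text{where $\sigma'$ is $\sigma$ with $x$ removed from its domain.}
\end{aligned}
$$

The first two rules return an existing reference. The last two append one entry each.

**Weight.** The weight of a term is the size of its syntax tree after all closed subterms are deleted:

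$$
\|b\|=\begin{cases}
0&\text{if $b$ is closed,}\\
1+\sum\|b'\|&\text{otherwise, summing over the children $b'$ of $b$.}
\end{cases}
$$

For example, if $A$ is closed then $xAA$ has weight 3, however large $A$ is. Computing $b\sigma$ takes at most $2\|b\|+1$ calls.

**Lemma 2.** Start from the initial table and perform any sequence of such substitutions. Then every entry has weight at most $N$, and each substitution appends at most $N$ entries.

*Proof.* We show by induction on $b$ that

$$\|b\sigma\|\le\|b\|$$

and that computing $b\sigma$ appends at most $\|b\|$ entries. Under the first two rules, the result is $b$ or is closed, and nothing is appended. Under the last two, $b$ is open, so $\|b\|$ is one plus the total weight of its children. Both claims then follow from the induction hypothesis.

Initial entries have weight at most $N$. Every later entry has the form $b\sigma$ for an earlier entry $b$, so it also has weight at most $N$. ∎

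## 3. Proof of (a)

The procedure $\mathrm{Head}(s)$ takes a closed stored term $s$. It maintains $s$, a list $C$ of constants, and a list $\pi$ of closed stored terms. Both lists start empty. The *current term* is $\lambda C.\,s\,\pi$, that is, $s$ applied to the members of $\pi$ and then abstracted over the names in $C$.

The procedure repeats the following round.

1. If $\pi$ is empty, write $s=\lambda x_1\ldots x_j.b$, where $j\ge0$ and $b$ is not an abstraction. Append fresh constants $c_1,\dots,c_j$ to $C$. Set $s:=b\{x_1:=c_1,\dots,x_j:=c_j\}$, using one simultaneous substitution. If a variable is repeated, its last binder counts.
2. While $s$ is an application $s'a$, set $s:=s'$ and put $a$ at the front of $\pi$.
3. If $s$ is a constant, return the current term. Otherwise $s=\lambda x.b$. Remove the first member $a$ of $\pi$ and set $s:=b\{x:=a\}$.

**Correctness.** Each step keeps $s$ and the members of $\pi$ closed. After step 1, either $\pi$ is nonempty or $s$ is not an abstraction, and step 2 preserves this. So step 3 is well defined.

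On the current term, step 1 is an α-conversion and step 2 changes nothing. Step 3 either finds a head normal form or performs the head step. Thus $\mathrm{Head}(t)$ runs for exactly $n+1$ rounds if the head reduction of $t$ has length $n$, and forever if it is infinite.

**Cost.** The $n+1$ rounds perform at most $2n+1$ substitutions. By Lemma 2, the table never has more than

$$M=2N(n+1)$$

entries. The scans in steps 1 and 2 follow references to ever earlier entries, so each list grows by at most $M$ per round. All data therefore have size polynomial in $N$ and $n$. A round consists of polynomially many look-ups and list operations on these data, so a Turing machine runs the procedure in polynomial time.

**Output.** We turn any closed stored term $a$ into a shared term $\langle a\rangle$ that unfolds to $a$. For a constant, put $\langle a\rangle=a$.

Otherwise, let $e_1,\dots,e_k=a$ be the closed entries reachable from $a$, in table order, and take fresh names $z_1,\dots,z_k$. Let $d_i$ be $e_i$ written out as a tree, except that we write $z_j$ whenever we meet a closed entry $e_j$ below the root. Necessarily $j<i$. Below the root only open nodes are expanded, and by Lemma 2 there are at most $2N$ of them. So $d_i$ has $O(N)$ nodes. Put

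$$\langle a\rangle=z_k[z_k/d_k]\cdots[z_1/d_1].$$

Unfolding puts the pieces back together. There is no capture, because no free name of a $d_i$ is a variable.

If $\mathrm{Head}(t)$ returns $\lambda C.\,c\,a_1\cdots a_m$, output $\lambda C.\,c\,\langle a_1\rangle\cdots\langle a_m\rangle$. This takes polynomial time and proves (a). ∎

## 4. Proof of (b)

Rename so that all binders in $u$ and $v$ have distinct names, different from all free names.

Build a rooted acyclic graph $G(u)$ by induction, as one builds a syntax tree, with one extra case. For $w[x/w']$, take $G(w)$ and replace all its leaves $x$ by the root of a single copy of $G(w')$. This graph has at most $|u|$ nodes, and at most one node $\lambda x$ for each name $x$.

Unrolling $G(u)$ from its root gives the syntax tree of $u{\downarrow}$. Indeed, in the extra case neither $x$ nor any free name of $w'$ is bound inside $w$, so plain replacement is the correct substitution. Build $G(v)$ likewise.

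Now form the product graph, whose vertices are pairs of a node of $G(u)$ and a node of $G(v)$. A pair of abstractions has an edge to the pair of their bodies. A pair of applications has edges to the pair of their left children and the pair of their right children.

**Claim.** We have $u{\downarrow}=_\alpha v{\downarrow}$ if and only if every pair reachable from the pair of roots is of one of these kinds:

1. two applications, or two abstractions;
2. two leaves with the same free name;
3. two leaves with bound names $x,y$, such that every path to this pair from the pair of roots passes through $(\lambda x,\lambda y)$.

*Proof.* Two λ-terms are α-equivalent exactly when their trees have the same shape and each leaf position carries either the same free name in both, or bound names whose binders are at the same position.

The two trees have the same shape exactly when every reachable pair is of kind 1 or is a pair of leaves. In that case, their positions correspond to the paths from the pair of roots.

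Consider a path in $G(u)$ from the root to a leaf with bound name $x$. It meets the node $\lambda x$ because $x$ is not free in $u{\downarrow}$, and it does so only once because the graph is acyclic. This visit marks the position of the binder. The same holds for $y$ in $G(v)$. So the two binders are at the same position exactly when the product path passes through $(\lambda x,\lambda y)$. ∎

To test condition 3, delete the vertex $(\lambda x,\lambda y)$ and check that the pair of leaves is no longer reachable. The whole test takes at most $|u||v|+1$ searches in a graph with at most $|u||v|$ vertices. This proves (b). ∎

## 5. Proof of (c)

For an alphabet $\{a_1,\dots,a_r\}$ and a term $s$, define

$$\lceil\varepsilon\rceil=\lambda x_1\ldots x_r\,y.\,y,\qquad a_j\cdot s=\lambda x_1\ldots x_r\,y.\,x_j\,s,$$

with the bound names fresh for $s$. Extend the dot to words by $\varepsilon\cdot s=s$ and $(a\gamma)\cdot s=a\cdot(\gamma\cdot s)$. The Scott encoding of $w$ is $\lceil w\rceil=w\cdot\lceil\varepsilon\rceil$. Thus $\gamma\cdot\lceil w\rceil$ is already the term $\lceil\gamma w\rceil$, with no reduction needed.

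**From machines to stack programs.** A *stack program* has three stacks, each with its own alphabet, and states $1,\dots,m$. It starts in state 1 and halts in state $m$. Each state $p\ne m$ pops a designated stack, obtaining a letter $a$, or $a=\varepsilon$ if that stack is empty. Depending only on $(p,a)$, it then pushes words $\gamma_1,\gamma_2,\gamma_3$ on the three stacks and enters a state $q$. Input and output are on stack 1, and the other stacks start empty.

As in [1], the Turing machine has one tape, and starts and ends with its head on the blank just left of the input or output. Give stack 1 the alphabet $\Delta$ and the other two the tape alphabet. The simulation has three phases.

- Pour stack 1 into stack 2, and then stack 2 into stack 3.
- Keep the tape to the left and right of the head on stacks 2 and 3. Keep the machine's state and scanned symbol in the program state. A head move pops one stack, reading an empty stack as a blank, and pushes the written symbol on the other. A stationary transition pushes back whatever it pops.
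- When the machine halts, empty stack 2. Pour stack 3 into stack 2, and then stack 2 into stack 1, discarding symbols outside $\Delta$.

The stacks hold at most $|w|+g(|w|)$ symbols, so this takes $O(g(|w|)+|w|+1)$ program steps.

**From stack programs to terms.** Let $\vec k=k_1\ldots k_m$ be distinct names. If state $p$ pops stack $i$, whose alphabet is $\{a_1,\dots,a_r\}$, put

$$
\begin{aligned}
F_p&=\lambda\vec k\,s_1s_2s_3.\ s_i\,(\lambda s_i.B_{p,a_1})\cdots(\lambda s_i.B_{p,a_r})\,B_{p,\varepsilon},\\
B_{p,a}&=k_q\,\vec k\,(\gamma_1\cdot s_1)(\gamma_2\cdot s_2)(\gamma_3\cdot s_3),
\end{aligned}
$$

where $q,\gamma_1,\gamma_2,\gamma_3$ are those prescribed for $(p,a)$. Each stack is encoded over its own alphabet. Put $F_m=\lambda\vec k\,s_1s_2s_3.\,s_1$. Represent state $p$ with stack contents $w_1,w_2,w_3$ by

$$F_p\,F_1\cdots F_m\,\lceil w_1\rceil\lceil w_2\rceil\lceil w_3\rceil .$$

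Suppose $p\ne m$. After $m+3$ head steps, this term becomes $\lceil w_i\rceil$ applied to its $r+1$ branches. Another $r+1$ steps select a branch. If $w_i$ is empty, the result represents the next configuration. If $w_i=aw'$, one more step substitutes $\lceil w'\rceil$ for the rebound $s_i$, and again the result represents the next configuration.

For $p=m$, the term reduces to $\lceil w_1\rceil$ in $m+3$ head steps. So each program step costs a bounded number of head steps, and

$$U=\lambda s.\,F_1\,F_1\cdots F_m\,s\,\lceil\varepsilon\rceil\lceil\varepsilon\rceil$$

proves (c). ∎

## 6. The liberal definition of head reduction

In [1], a redex may be contracted in any context $H::=[\cdot]\mid H\,t\mid\lambda x.H$. Write $\rightsquigarrow$ for this relation. It contains $\to_h$ and has the same normal forms. Write $h(t)$ for the head reduct of $t$.

If $t\rightsquigarrow t'$ is not the head step, then

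$$t=\lambda\vec x.(\lambda y.b)\,a\,\vec a,\qquad t'=\lambda\vec x.(\lambda y.b')\,a\,\vec a,\qquad b\rightsquigarrow b'.$$

Substitution preserves redexes and the form of the contexts $H$, so $h(t)\rightsquigarrow h(t')$.

Iterating this from any step $t\rightsquigarrow t'$, either $h^{i+1}(t)=h^i(t')$ for some $i\ge0$, or both head reductions are infinite. So each $\rightsquigarrow$-step preserves divergence, or else lowers the number of remaining head steps by exactly one and preserves the result.

All maximal $\rightsquigarrow$-sequences from $t$ therefore have the same length and result as its head reduction. Hence Theorem 1 also holds with the definition used in [1].

## 7. Extension to leftmost-outermost reduction

The proof of Theorem 1 is complete. The same lemma also gives the result that was left open in [1] and proved in [2].

**Theorem 3.** Parts (a) and (c) of Theorem 1 hold for leftmost-outermost reduction and β-normal forms.

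*Proof.* Part (c) is immediate, since head steps are leftmost-outermost and $\lceil f(w)\rceil$ is normal.

For (a), define $\mathrm{Norm}(s)$ on closed stored terms, with one table shared by all calls.

- If $s$ is normal, which one pass through the table decides, return $\langle s\rangle$.
- Otherwise run $\mathrm{Head}(s)$ to obtain $\lambda C.\,c\,a_1\cdots a_m$. Return $\lambda C.\,c\,\mathrm{Norm}(a_1)\cdots\mathrm{Norm}(a_m)$, making the calls from left to right.

The β-steps performed by $\mathrm{Norm}(t)$ are those of leftmost-outermost reduction, in order. If it returns, its output unfolds to the normal form of $t$. It remains to bound its running time when the reduction has finite length $n$.

Let $\operatorname{ht}(b)$ be the number of nodes on a longest branch of $b$. Substituting constants preserves height. For closed $a$, induction over the four substitution rules gives

$$\operatorname{ht}(b\{x:=a\})\le\max\bigl(\operatorname{ht}(b),\ \|b\|+\operatorname{ht}(a)\bigr).$$

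By Lemma 2, each β-step therefore raises the maximum height in the table by at most $N$. All stored terms have height at most $D=N(n+1)$. This is a form of Grabmayer's linear depth bound [12].

List the calls of Norm on non-normal terms in the order in which they start. Suppose that the run of Head in one such call performs no β-step. Then some $a_i$ is not normal. The next call in the list is on the first such $a_i$, which has smaller height than $s$.

So each call in the list is fewer than $D$ places before, or is itself, a call whose run of Head performs a β-step. There are at most $n$ calls of that kind. The list thus has at most $nD$ calls, which together run at most $nD+n$ rounds.

Each round appends at most $2N$ entries. As in Section 3, the table and all lists have polynomial size. Hence there are only polynomially many calls on normal terms, and each produces its output in polynomial time. ∎

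## References

[1] B. Accattoli, U. Dal Lago. On the invariance of the unitary cost model for head reduction. RTA 2012. Long version: arXiv:1202.1641.

[2] B. Accattoli, U. Dal Lago. (Leftmost-outermost) beta reduction is invariant, indeed. *Logical Methods in Computer Science* 12(1:4), 2016.

[3] B. Accattoli, P. Barenbaum, D. Mazza. Distilling abstract machines. ICFP 2014. arXiv:1406.2370.

[4] B. Accattoli, P. Barenbaum, D. Mazza. A strong distillery. APLAS 2015. arXiv:1509.00996.

[5] B. Accattoli. The complexity of abstract machines. EPTCS 235, 1–15, 2017. arXiv:1701.00649.

[6] B. Accattoli. The Useful MAM, a reasonable implementation of the strong λ-calculus. WoLLIC 2016.

[7] M. Biernacka, W. Charatonik, T. Drab. A simple and efficient implementation of strong call by need by an abstract machine. ICFP 2022. Extended version: arXiv:2603.21949, 2026.

[8] G. Blelloch, J. Greiner. Parallelism in sequential functional languages. FPCA 1995.

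[9] A. Condoluci, B. Accattoli, C. Sacerdoti Coen. Sharing equality is linear. PPDP 2019. arXiv:1907.06101.

[10] U. Dal Lago, B. Accattoli. Encoding Turing machines into the deterministic λ-calculus. arXiv:1711.10078, 2017.

[11] U. Dal Lago, S. Martini. On constructor rewrite systems and the lambda-calculus. ICALP 2009.

[12] C. Grabmayer. Linear depth increase of lambda terms along leftmost-outermost beta-reduction. arXiv:1604.07030.

[13] C. Grabmayer, J. Rochel. Maximal sharing in the lambda calculus with letrec. ICFP 2014. arXiv:1401.1460.

[14] L. de Moura, J. Avigad, S. Kong, C. Roux. Elaboration in dependent type theory. arXiv:1505.04324, 2015.

[15] V. van Oostrom. On naïvely implementing the λβ-calculus. Workshop contribution.

[16] D. Sands, J. Gustavsson, A. Moran. Lambda calculi and linear speedups. In *The Essence of Computation*, LNCS 2566, 2002.

[17] C. P. Wadsworth. *Semantics and Pragmatics of the Lambda-Calculus*. D.Phil. thesis, Oxford, 1971.
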